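\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Derived Reid's Recipe for Consistent Dimer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\ti}{\tilde\imath}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wid}{\operatorname{wid}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}
\maketitle

\begin{abstract}
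Reid's recipe marks the toric fan of a distinguished crepant resolution with the nonzero vertices of a quiver. Craw, Heuberger and Tapia Amador extended it from McKay quivers of abelian groups to all consistent dimer models on the torus. They conjectured that the marking determines the supports of the images of the vertex simples under the derived equivalence, and that it encodes a minimal set of relations between the tautological line bundles. We prove both conjectures. We show that each nonzero vertex marks either the lattice points of a tree or the line segments of a tree, and we give a closed formula for the image of its simple module in terms of that tree. This also answers a question of Bocklandt, Craw and Quintero V\'elez.
\end{abstract}

\section{Introduction}

The McKay correspondence compares the representations of a finite group $G\subset\mathrm{SL}(n,\CC)$ with the geometry of a crepant resolution of $\CC^n/G$. When $n=2$, the nontrivial irreducible representations are in bijection with the exceptional curves, and the first Chern classes of their tautological bundles form a basis of the second cohomology~\cite{GSV}. When $n=3$ there may be compact divisors, and the tautological bundles then satisfy relations. For abelian $G$, Reid~\cite{Reid} proposed a rule which marks the interior lattice points and line segments in the fan of the $G$-Hilbert scheme with characters of $G$. Craw~\cite{Craw05} proved that this rule, known as \textit{Reid's recipe}, produces the relations between the tautological line bundles and leads to a basis of the integral cohomology.

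The recipe also governs the derived equivalence of Bridgeland, King and Reid~\cite{BKR}. Cautis and Logvinenko~\cite{CL}, Logvinenko~\cite{Log}, and Cautis, Craw and Logvinenko~\cite{CCL} showed that the simple module of a nontrivial character is sent to a shifted sheaf, which may be computed from the marking. The Cautis--Logvinenko conjecture, that one still obtains a shifted sheaf when $G$ is not abelian, is the subject of recent work of Craw, Lin and Yamagishi~\cite{CLY}.

Dimer models extend this picture to all Gorenstein affine toric threefolds. Let $Q$ be a consistent dimer model on the torus with dimer algebra $A$, and choose a vertex $0$. By work of Ishii and Ueda~\cite{IU08,IU15}, the moduli space $Y$ of $A$-modules of dimension vector $(1,\dots,1)$ which are generated at $0$ is a toric crepant resolution. Its fan is given by a triangulation $\Sigma$ of a lattice polygon $\Delta$, and its tautological line bundles $L_i$ induce an equivalence $\Psi:D^b(\operatorname{mod}A)\to D^b(\operatorname{coh}Y)$. Bocklandt, Craw and Quintero V\'elez~\cite{BCQ} proved that for $i\neq0$ the image $\Psi(S_i)$ of the vertex simple is a sheaf in degree $0$ or in degree $-1$. They described the sheaves in degree $0$, and asked for a description of those in degree $-1$~\cite[\S1.3]{BCQ}.

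Craw, Heuberger and Tapia Amador~\cite{CHT} then defined a marking of $\Sigma$ for every consistent dimer model. It behaves differently from the classical one. For example, a line segment may carry several marks, and one vertex may mark several lattice points. Write $D_\rho$ for the toric divisor of a lattice point $\rho$, and $n(i,\rho)$ for the number of line segments at $\rho$ which are marked by $i$. They made two conjectures. The first predicts that when $i$ marks at least two line segments, the support of $\Psi(S_i)$ is the union of the $D_\rho$ with $n(i,\rho)\geq2$~\cite[Conjecture 5.5]{CHT}. The second predicts a minimal set of relations between the $L_i$, one for each interior lattice point~\cite[Conjecture 5.7]{CHT}. The second was checked in many examples by Tapia Amador, and Craw showed that it implies the first; see~\cite[Theorem 5.10 and Example 5.11]{Craw21}.

We prove both conjectures for every consistent dimer model and every choice of the vertex $0$, and we determine the objects $\Psi(S_i)$ themselves. We start with the shape of the marking. Trees are nonempty by convention.

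\begin{thmIntro}[Theorem~\ref{thm:trees}]\label{intro:trees}
Let $i\neq0$ be a vertex of $Q$. Exactly one of the following holds.
\begin{enumerate}
\item The vertex $i$ marks no line segment, and the full subcomplex of $\Sigma$ on the lattice points marked by $i$ is a tree $\Lambda_i$.
\item The vertex $i$ marks no lattice point, and the line segments marked by $i$ form a tree $\Gamma_i$. Its lattice points have valency at most four, and those on the boundary of $\Delta$ are leaves.
\end{enumerate}
\end{thmIntro}

The proof arranges the arrows at $i$ into a circle and attaches a subcomplex $K_\tau$ of this circle to each simplex $\tau$ of $\Sigma$. A line segment $\tau$ turns out to be marked exactly when $K_\tau$ is disconnected. The main difficulty is to show that $n\geq2$ marked segments at a lattice point $\rho$ force $K_\rho$ to have $n$ components. For this we lift paths to the universal cover of the torus and use the topology of the plane. The same analysis gives a formula for $\Psi(S_i)$.

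\begin{thmIntro}[Theorem~\ref{thm:formula} and Corollary~\ref{cor:support}]\label{intro:formula}
In the first case of Theorem~\ref{intro:trees}, we have $\Psi(S_i)\cong L_i^{-1}\otimes\OO_Z$, where $Z=\sum_{\rho\in\Lambda_i}D_\rho$. In the second case,
\[\Psi(S_i)\cong L_i^{-1}\otimes\Bigl[\ \bigoplus_{\{\rho,\eta\}\in\Gamma_i}\OO_{D_\rho+D_\eta}\xrightarrow{\ \partial\ }\bigoplus_{\rho\in\Gamma_i}\OO_{D_\rho}\ \Bigr],\]
where the terms lie in degrees $-1$ and $0$, and $\partial$ is the boundary map of the tree. If $\Gamma_i$ has at least two line segments, then $\Psi(S_i)[-1]$ is a sheaf whose support is the union of the $D_\rho$ with $n(i,\rho)\geq2$, and which has rank $n(i,\rho)-1$ along each of them.
\end{thmIntro}

The first case, and the case of a single marked segment, were known~\cite[Corollary 1.2]{CHT}. The remaining case answers the question of~\cite{BCQ} and proves the first conjecture. From it we deduce the second.

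\begin{thmIntro}[Theorem~\ref{thm:relations}]\label{intro:relations}
For every interior lattice point $\rho$, we have
\[\bigotimes_{i\textup{ marks }\rho}L_i\ \cong\ \bigotimes_{j\neq0}L_j^{\otimes\max(n(j,\rho)-1,\,0)}.\]
These relations form a $\Z$-basis of the lattice of all relations between the $L_i$, $i\neq0$, in $\Pic(Y)$. The second Chern classes of the corresponding virtual bundles form a basis of $H^4(Y,\Z)$.
\end{thmIntro}

The sections are arranged as follows. In Section~\ref{sec:background}, we recall the moduli space and the marking. In Section~\ref{sec:cover}, we prove several lemmas about paths in the universal cover. Section~\ref{sec:wheels} introduces the complexes $K_\tau$ and uses them to characterize the marks. In Section~\ref{sec:local}, we study the marks around one lattice point, and in Section~\ref{sec:trees} we assemble this local information to prove Theorem~\ref{intro:trees}. Theorem~\ref{intro:formula} is proved in Section~\ref{sec:simples} and Theorem~\ref{intro:relations} in Section~\ref{sec:relations}.

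\section{Dimer Models and Their Moduli Spaces}\label{sec:background}

In this section we fix notation, state the results on dimer models that we use, and define the marking.

\subsection{Dimer Models}

A \textit{dimer model} is a finite quiver $Q=(Q_0,Q_1)$ embedded in a torus so that the complementary regions, called \textit{faces}, are disks bounded by oriented cycles of length at least three. Write $t(p)$ and $h(p)$ for the tail and head of a path $p$. We compose paths from right to left. Each arrow $a$ lies on one clockwise and one counter-clockwise face. Removing $a$ from these faces leaves the two \textit{return paths} of $a$, which run from $h(a)$ to $t(a)$. A \textit{move at $a$} replaces one of them by the other inside a longer path. Two paths are \textit{equivalent} if they differ by moves, and the \textit{dimer algebra} $A$ is the quotient of $\CC Q$ which identifies equivalent paths.

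A \textit{walk} may also traverse arrows backwards. Equivalence of walks is generated by moves and by cancelling $aa^{-1}$ and $a^{-1}a$. We assume throughout that $Q$ is \textit{consistent}, meaning that two paths which are equivalent as walks are equivalent as paths. See~\cite[\S2.2]{BCQ} for the comparison with other definitions.

A \textit{perfect matching} is a set of arrows which has exactly one member on each face. Let $\widetilde Q$ be the lift of $Q$ to the plane. The first homology group $H\cong\Z^2$ of the torus acts on $\widetilde Q$ by translations. We use two facts about paths in $\widetilde Q$, in the form given by Berggren and Serhiyenko.

\begin{lemma}[{\cite[Proposition 6.2 and Lemma 2.20]{BS}}]\label{lem:moves}
Let $\Pi$ be a perfect matching of $Q$.
\begin{enumerate}
\item Two paths in $\widetilde Q$ with the same endpoints are equivalent if and only if they contain the same number of arrows of $\Pi$.
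\item A move at $a$ changes the winding number of a closed walk in $\widetilde Q$ only around the two faces containing $a$.
\end{enumerate}
\end{lemma}

\subsection{The Moduli Space}

Fix a vertex $0\in Q_0$. Let $Y$ be the moduli space of $A$-modules of dimension vector $(1,\dots,1)$ which are generated at $0$. Let $T=\bigoplus_jL_j$ be its tautological bundle, with $L_0=\OO_Y$. The next theorem collects results of Ishii and Ueda~\cite{IU08,IU15}, Broomhead~\cite{Broomhead}, and Bender and Mozgovoy~\cite{BM}; see the account in~\cite[\S2]{BCQ}.

\begin{thm}\label{thm:background}
\begin{enumerate}
\item The variety $Y$ is a toric projective crepant resolution of $X=\Spec Z(A)$. Its fan is the cone over a unimodular triangulation $\Sigma$ of a lattice polygon $\Delta$.
\item For each lattice point $\rho\in\Delta$ there is a perfect matching $\Pi_\rho$ such that the tautological map $L_{t(a)}\to L_{h(a)}$ of an arrow $a$ has divisor $\sum_{\rho\,:\,a\in\Pi_\rho}D_\rho$. We write $\deg_\rho p$ for the signed number of arrows of $\Pi_\rho$ in a walk $p$.
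\item The equivalence classes of closed walks at any vertex form the character lattice $M$ of $Y$. This lattice is an extension of $H$ by the infinite cyclic group generated by the boundary of a face. The affine function on $\Delta$ defined by $m\in M$ is $\rho\mapsto\deg_\rho m$.
\item The bundle $T$ is tilting and $A\cong\operatorname{End}(T)$. In particular, a walk $p$ is equivalent to a path if and only if $\deg_\rho p\geq0$ for all $\rho$. The functor $\Psi=T^\vee\otimes^{\mathbf L}_A-$ is a $Z(A)$-linear equivalence with $\Psi(Ae_j)=L_j^{-1}$.
\end{enumerate}
\end{thm}

We also need the resolutions of the vertex simples which come from the Calabi--Yau property of $A$.

\begin{thm}[\cite{MR,Davison,Broomhead}]\label{thm:resolution}
For $i\in Q_0$, the complex
\begin{equation}\label{eq:resolution}
0\to e_iA\to\bigoplus_{t(a)=i}e_{h(a)}A\to\bigoplus_{h(b)=i}e_{t(b)}A\to e_iA
\end{equation}
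is a projective resolution of the simple right module at $i$, and its $A$-dual is a projective resolution of the simple left module $S_i$. The outer maps multiply by the arrows $a$ and $b$. The middle map has one term for each occurrence of $ab$ on a face. This term multiplies by the rest of the face, with sign given by the orientation of the face.
\end{thm}

We regard a simplex of $\Sigma$ as a nonempty set of lattice points. It is \textit{interior} if it is not contained in the boundary $\partial\Delta$.

\begin{defn}
Let $\tau$ be a simplex of $\Sigma$. A path $p$ is \textit{$\tau$-free} if $\deg_\rho p=0$ for all $\rho\in\tau$. We write $Q_\tau$ for the subquiver with vertex set $Q_0$ whose arrows are the $\tau$-free arrows.
\end{defn}

The arrows of $Q_\tau$ are those which are nonzero on the modules in the torus orbit of $\tau$. Since these modules are generated at $0$, every vertex is the head of a $\tau$-free path starting at $0$. All homology groups below have coefficients in $\CC$ unless stated otherwise. A complex is \textit{acyclic} if it is nonempty and its reduced homology vanishes.

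\begin{lemma}\label{lem:acyclic}
Let $p$ be a nonconstant path. The full subcomplex $\Sigma(p)$ of $\Sigma$ on the lattice points $\rho$ with $\deg_\rho p>0$ is acyclic.
\end{lemma}
\begin{proof}
If $\Sigma(p)$ were empty, then $p^{-1}$ would be equivalent to a path $q$, and $qp$ would be equivalent to a constant path. This is impossible because no move applies to a constant path. Put $E=\sum_\rho(\deg_\rho p)D_\rho$. By~\cite[Theorem 9.1.3]{CLS}, the group $\widetilde H^{k-1}(\Sigma(p))$ is the weight zero part of $H^k(Y,\OO(-E))$. Since $\OO(-E)\cong L_{t(p)}\otimes L_{h(p)}^{-1}$ and $T$ is tilting, this vanishes for $k\geq1$.
\end{proof}

\begin{cor}\label{cor:nocycles}
If $\tau$ is interior, then $Q_\tau$ has no oriented cycle and no arrow with head $0$.
\end{cor}
\begin{proof}
A $\tau$-free cycle gives a nonnegative affine function on $\Delta$ which vanishes at an interior point. This function is zero, which contradicts Lemma~\ref{lem:acyclic}. A $\tau$-free arrow with head $0$ would extend to a $\tau$-free cycle.
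\end{proof}

\subsection{Combinatorial Reid's Recipe}

Let $\tau$ be an interior line segment, and let $\sigma_\pm=\tau\cup\{\eta_\pm\}$ be the two triangles containing it. The \textit{jigsaw pieces} of $\tau$ are the connected components of $Q_{\sigma_+}\cap Q_{\sigma_-}$. Let $Q(\tau)^\pm$ be the full subquiver of $Q_{\sigma_\pm}$ on the vertices outside of the jigsaw piece containing $0$.

\begin{defn}[{\cite{CHT}}]\label{defn:marks}
Let $i\neq0$ be a vertex of $Q$.
\begin{enumerate}
\item The vertex $i$ \textit{marks} an interior lattice point $\rho$ if every arrow with tail $i$ lies in $\Pi_\rho$.
\item The vertex $i$ \textit{marks} an interior line segment $\tau$ if it is a source of both $Q(\tau)^+$ and $Q(\tau)^-$.
\end{enumerate}
\end{defn}

\begin{remk}
The first condition says that $S_i$ is in the socle of every module parametrized by $D_\rho$. In~\cite{CHT} it is phrased using only the torus-fixed points of $D_\rho$. The two formulations agree by~\cite[Corollary 1.2(i)]{CHT}, since the support of $H^0(\Psi(S_i))$ is the locus where all arrows with tail $i$ vanish.
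\end{remk}

\section{Paths in the Universal Cover}\label{sec:cover}

In this section we record, for each vertex of $\widetilde Q$, which lifts of $0$ can reach it by a free path. We then show that planarity places strong restrictions on these sets.

\subsection{Origins}

Fix a lift of $0$, and write $0_u$ for its translate by $u\in H$. For vertices $x,y$ of $\widetilde Q$, write $x\leq_\tau y$ if there is a $\tau$-free path from $x$ to $y$, possibly constant.

\begin{defn}
The set of \textit{$\tau$-origins} of $x$ is $P_\tau(x)=\{u\in H: 0_u\leq_\tau x\}$.
\end{defn}

This set is nonempty. We have $P_\tau(x+w)=P_\tau(x)+w$ for $w\in H$, and $P_\tau(x)\subseteq P_\tau(y)$ whenever $x\leq_\tau y$.

Fix a lattice point $\rho$ and a vertex $x$. For $u\in H$ there is a walk $p_u$ from $0_u$ to $x$ with $\deg_\rho p_u=0$, unique up to equivalence. By Theorem~\ref{thm:background}, the function $u\mapsto\deg_\eta p_u$ is affine for each lattice point $\eta$, and its linear part $\lambda_\eta\in\Hom(H,\Z)$ does not depend on $x$. The map $\eta\mapsto\lambda_\eta$ extends to an affine isomorphism from the lattice of $\Delta$ to $\Hom(H,\Z)$ which sends $\rho$ to $0$.

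\begin{lemma}\label{lem:origins}
Let $\rho$ and $x$ be as above.
\begin{enumerate}
\item\label{or:1} The set $P_\rho(x)$ consists of the lattice points of a rational convex polyhedron. It is finite if $\rho$ is interior.
\item\label{or:2} If $\tau$ is a simplex containing $\rho$, then $P_\tau(x)$ is the subset of $P_\rho(x)$ on which all $\lambda_\eta$ with $\eta\in\tau$ are minimal. For a triangle $\sigma$ it is a single point $u_\sigma(x)$.
\item\label{or:3} Let $\tau=\sigma_+\cap\sigma_-$ be an interior line segment containing $\rho$, and put $u_\pm=u_{\sigma_\pm}(x)$. There is a primitive vector $m\in H$, independent of $x$, such that
\[P_\tau(x)=\{u_+,\ u_++m,\ \dots,\ u_++\ell m=u_-\}.\]
Here $\ell=\ell_\tau(x)$ is the $\eta_-$-degree of a $\sigma_+$-free path from $0_{u_+}$ to $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:background}, we have $u\in P_\rho(x)$ if and only if $\deg_\eta p_u\geq0$ for all $\eta$. If $\rho$ is interior, then the $\lambda_\eta$ positively span the plane. This proves~\eqref{or:1}. Such a point $u$ lies in $P_\tau(x)$ if and only if $\deg_\eta p_u=0$ for all $\eta\in\tau$. Since $P_\tau(x)$ is nonempty, this proves~\eqref{or:2}. For~\eqref{or:3}, write $\tau=\{\rho,\eta\}$. By unimodularity, $\ker\lambda_\eta$ has a generator $m$ with $\lambda_{\eta_\pm}(m)=\pm1$. The set $P_\tau(x)$ lies on a line parallel to $m$. The function $\deg_{\eta_\pm}p_u$ is nonnegative on this set and vanishes at $u_\pm$, and the claim follows.
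\end{proof}

\begin{remk}\label{remk:normalfan}
Suppose $\rho$ is interior. The triangles at $\rho$ define a complete fan in $\Hom(H,\mathbb R)$, and by Lemma~\ref{lem:origins}~\eqref{or:2} it refines the normal fan of the convex hull of $P_\rho(x)$. Hence, as $\sigma$ travels once around $\rho$, the point $u_\sigma(x)$ travels once around the vertices of this convex hull. The lattice points on any edge form a set $P_\tau(x)$ for some line segment $\tau$ at $\rho$.
\end{remk}

\subsection{Planarity}

We use three classical facts about the plane.
\begin{enumerate}
\item[(P1)] If a compact connected subset of the plane contains two points differing by $\ell m$, where $\ell$ is a positive integer, then it contains two points differing by $m$. This is Hopf's chord theorem~\cite{Hopf}.
\item[(P2)] Two bi-infinite periodic curves with linearly independent periods intersect.
\item[(P3)] For any continuous map from the graph $K_{3,3}$ to the plane, there are two edges without a common endpoint whose images intersect. This is van Kampen's theorem~\cite{vK}.
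\end{enumerate}
Note that two walks in $\widetilde Q$ which intersect must share a vertex.

\begin{lemma}\label{lem:chord}
In the setting of Lemma~\ref{lem:origins}~\eqref{or:3}, suppose that $\ell\geq2$. Then there is a vertex $z$ such that $z\leq_\tau x$ and $z+m\leq_\tau x$, and such that $P_\tau(z)=P_\tau(x)\setminus\{u_-\}$.
\end{lemma}
\begin{proof}
Choose $\tau$-free paths $q_\pm$ from $0_{u_\pm}$ to $x$. By (P1), the graph $q_+\cup q_-$ contains two points differing by $m$, and hence two vertices differing by $m$. These vertices cannot lie on a common $\tau$-free path, since a finite nonempty set is not contained in a nontrivial translate of itself. Thus there are a vertex $z$ on $q_+$ and a sign $\epsilon$ such that $z+\epsilon m$ lies on $q_-$. Then $u_--\epsilon m\in P_\tau(z)\subseteq P_\tau(x)$, which forces $\epsilon=1$. So $P_\tau(z)$ contains $u_+$, $u_--m$ and the lattice points between them. It does not contain $u_-$, because $P_\tau(z)+m\subseteq P_\tau(x)$.
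\end{proof}

\begin{defn}\label{defn:periodic}
Let $u,u'\in P_\rho(x)$ be distinct, and choose $\rho$-free paths $q$ and $q'$ to $x$ from $0_u$ and $0_{u'}$. The translates of the walk $(q')^{-1}q$ by the multiples of $u'-u$ concatenate to a bi-infinite walk with period $u'-u$. We denote it by $\gamma(x;u,u')$.
\end{defn}

For a finite set $P\subset H$ and $\lambda\in\Hom(H,\Z)$, put $\wid_\lambda P=\max\lambda(P)-\min\lambda(P)$.

\begin{lemma}\label{lem:width}
Let $\rho$ be interior and let $x,y$ be vertices of $\widetilde Q$. Suppose that a primitive $\lambda\in\Hom(H,\Z)$ takes the same value at two distinct points of $P_\rho(x)$. Then
\[\wid_\lambda P_\rho(y)\leq\wid_\lambda P_\rho(x)+1.\]
\end{lemma}
\begin{proof}
Let $v,v'$ be the two points and put $I=\lambda(P_\rho(x))$. Suppose that $u,u'\in P_\rho(y)$ satisfy $N:=\lambda(u'-u)\geq\wid_\lambda P_\rho(x)+2$. Then $|I|<N$, so we may choose $w\in H$ such that $\lambda(u+w)+N\Z$ is disjoint from $I$.

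The periods of $\gamma(x;v,v')$ and $\gamma(y;u,u')+w$ are linearly independent, so by (P2) these walks share a vertex $z$. From the first walk, $z\leq_\rho x+k(v'-v)$ for some $k$, and so $\lambda(P_\rho(z))\subseteq I$. From the second walk, $P_\rho(z)$ meets $u+w+\Z(u'-u)$. This contradicts the choice of $w$.
\end{proof}

\begin{lemma}\label{lem:enclose}
Let $\rho$ be interior, and let $p$ and $p'$ be $\rho$-free paths in $\widetilde Q$ with the same endpoints. No lift of $0$ lies in a bounded component of the complement of $p\cup p'$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:nocycles}, both paths are simple and they visit their common vertices in the same order. Hence any bounded component lies inside a simple closed curve formed by subpaths $r$ of $p$ and $r'$ of $p'$ with the same endpoints. Suppose that $0_u$ is inside this curve, and let $F$ be a face at $0_u$.

By Lemma~\ref{lem:moves}, there is a sequence of $\rho$-free paths $r=r_0,\dots,r_N=r'$ related by moves. The winding number of $(r')^{-1}r_j$ around $F$ is $\pm1$ for $j=0$ and is zero for $j=N$. So some move takes place at an arrow of $F$, and one of the two paths involved in it visits every vertex of $F$. In particular, it visits $0_u$, which is not its tail. This gives a $\rho$-free arrow with head $0$, contradicting Corollary~\ref{cor:nocycles}.
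\end{proof}

\begin{lemma}\label{lem:three}
Let $\rho$ be interior. Suppose that $y_1,y_2,y_3\leq_\rho y$ and that the three sets $P_\rho(y_k)$ have a common point. Then one of these sets is contained in the union of the other two.
\end{lemma}
\begin{proof}
Let $v$ be a common point, and suppose that each $P_\rho(y_k)$ has a point $u_k$ which lies in neither of the other two sets. In particular, $y_k\not\leq_\rho y_l$ for $k\neq l$. Choose $\rho$-free paths
\[p_k:0_v\to y_k,\qquad q_k:y_k\to y,\qquad r_k:0_{u_k}\to y_k.\]
Let $k\neq l$. The path $q_k$ is disjoint from $p_l$ and from $r_l$, since otherwise $y_k\leq_\rho y_l$. The path $r_k$ is disjoint from $p_l$, since otherwise $u_k\in P_\rho(y_l)$. By Lemma~\ref{lem:enclose}, we may extend $r_k$ from $0_{u_k}$ to infinity by a polygonal ray which avoids the two paths $q_lp_l$ with $l\neq k$.

We have now joined each of $y_1,y_2,y_3$ to each of $0_v,y,\infty$. This is a non-surjective map from $K_{3,3}$ to the sphere under which edges without a common endpoint have disjoint images, contradicting (P3).
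\end{proof}

\section{Wheels}\label{sec:wheels}

From now until the end of Section~\ref{sec:simples}, we fix a vertex $i\neq0$ and a lift $\ti$. Unless stated otherwise, ``marked'' means marked by $i$. In this section we attach a small cell complex to each simplex of $\Sigma$. We show that these complexes compute the dual of $\Psi(S_i)$ and detect the marks.

\subsection{The Rim of a Vertex}

The arrows at $\ti$ alternate between incoming and outgoing. The \textit{rim} $W$ is the circle with a $0$-cell for each incoming arrow $b$ and a $1$-cell for each outgoing arrow $a$, where $a$ joins its two neighbors. Fill in $W$ with a $2$-cell to get a disk, and include an empty cell of dimension $-1$. To each cell $c$ we attach a path $w_c$ with head $\ti$, defined up to equivalence:
\begin{itemize}
\item for the empty cell, $w_c$ is constant;
\item for a $0$-cell $b$, it is the arrow $b$;
\item for a $1$-cell $a$, it is a return path of $a$;
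\item for the $2$-cell, it is the boundary of a face.
\end{itemize}
The summands of~\eqref{eq:resolution} are the modules $e_{t(w_c)}A$. Multiplication by $w_c$ embeds each of them in $e_iA$. Under these embeddings the maps of~\eqref{eq:resolution} become inclusions, with the signs of the augmented cellular chain complex of the disk.

\begin{defn}
For a simplex $\tau$ of $\Sigma$, let $K_\tau\subseteq W$ be the subcomplex of cells $c$ such that $w_c$ is $\tau$-free. For a fixed lattice point $\rho$ and $u\in P_\rho(\ti)$, let $K(u)\subseteq K_\rho$ be the subcomplex of cells $c$ such that some $\rho$-free path from $0_u$ to $\ti$ ends with $w_c$.
\end{defn}

Observe that $K_\tau=\bigcap_{\rho\in\tau}K_\rho$, and that an interior lattice point $\rho$ is marked if and only if $K_\rho=W$.

\begin{lemma}\label{lem:arcs}
Fix a lattice point $\rho$.
\begin{enumerate}
\item\label{arc:1} Each $K(u)$ is acyclic. In other words, it is an arc or a point.
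\item\label{arc:2} If $\tau$ contains $\rho$, then $K_\tau$ is the union of the $K(u)$ with $u\in P_\tau(\ti)$. In particular, $K_\sigma$ is acyclic for every triangle $\sigma$.
\item\label{arc:3} If $u,u'\in P_\rho(z)$ for some $z\neq\ti$ with $z\leq_\rho\ti$, then $K(u)$ meets $K(u')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiply~\eqref{eq:resolution} on the right by $e_0$. Since $i\neq0$, the result is exact, including at its last term. It is graded by the equivalence classes of paths from $0$ to $i$. Its piece in the class of $p_u$ is the augmented chain complex of $K(u)$, which proves~\eqref{arc:1}.

If $u\in P_\tau(\ti)$, then all $\rho$-free paths from $0_u$ to $\ti$ are equivalent, so they are all $\tau$-free and $K(u)\subseteq K_\tau$. Conversely, if $w_c$ is $\tau$-free, then it extends to a $\tau$-free path starting at a lift of $0$. This proves~\eqref{arc:2}. For~\eqref{arc:3}, the last arrow of a $\rho$-free path from $z$ to $\ti$ lies in both complexes.
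\end{proof}

The next lemma reads the complex of line bundles attached to $i$ as a cellular complex in the sense of Bayer and Sturmfels~\cite{BaSt}. Its cohomology was studied by other methods in~\cite{CL,CQV,BCQ}. For a triangle $\sigma$, write $U_\sigma=\Spec\CC[x_\rho:\rho\in\sigma]$ for the toric chart. The \textit{type} of a monomial on $U_\sigma$ is the set of $\rho\in\sigma$ such that $x_\rho$ does not divide it.

\begin{lemma}\label{lem:graded}
The object $\Psi(S_i)^\vee\otimes L_i^{-1}$ is represented by a complex $\mathcal W$ whose term in degree $2-q$ is
\[\bigoplus_{\dim c=q}\OO\Bigl(-\sum_{\rho\,:\,c\notin K_\rho}D_\rho\Bigr),\]
and whose differentials are signed inclusions. On $U_\sigma$ this complex is graded by monomials. In the degree of a monomial of type $\tau$, the sheaf $H^{2-q}(\mathcal W)$ is $\widetilde H_q(K_\tau)$ if $\tau$ is nonempty, and is zero otherwise.
\end{lemma}
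\begin{proof}
By Theorems~\ref{thm:background} and~\ref{thm:resolution}, the derived dual $\Psi(S_i)^\vee$ is obtained from~\eqref{eq:resolution} by replacing each $e_jA$ with $L_j$ and placing the terms in degrees $0,\dots,3$. The path $w_c$ identifies $L_{t(w_c)}\otimes L_i^{-1}$ with the displayed ideal sheaf. A monomial of type $\tau$ lies in this ideal if and only if $c\in K_\rho$ for all $\rho\in\tau$. So the corresponding graded piece is the augmented chain complex of $K_\tau$, or of the whole disk when $\tau$ is empty.
\end{proof}

\begin{cor}\label{cor:boundaryK}
If $\tau\subseteq\partial\Delta$, then $K_\tau$ is acyclic.
\end{cor}
\begin{proof}
Choose a side of $\Delta$ containing $\tau$. There is a nonconstant monomial in $Z(A)$ whose affine function vanishes on this side. It annihilates $S_i$ and is invertible on the toric open set $U_\tau$. Since $\Psi$ is $Z(A)$-linear, $\mathcal W$ is exact on $U_\tau$. The piece of $\mathcal W|_{U_\tau}$ in the degree of the monomial $1$ is the augmented chain complex of $K_\tau$.
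\end{proof}

\subsection{Marked Line Segments}

\begin{prop}\label{prop:marked}
Let $\tau=\sigma_+\cap\sigma_-$ be an interior line segment. The following are equivalent:
\begin{enumerate}
\item\label{mk:1} $\tau$ is marked;
\item\label{mk:2} $P_\tau(\ti)$ has exactly two points and $K_{\sigma_+}\cap K_{\sigma_-}=\emptyset$;
\item\label{mk:3} $K_\tau$ is disconnected.
\end{enumerate}
In this case, the components of $K_\tau$ are $K_{\sigma_+}$ and $K_{\sigma_-}$.
\end{prop}
\begin{proof}
The number $\ell_\tau(x)$ depends only on the image of $x$ in $Q_0$, and $\ell_\tau(0)=0$. By Lemma~\ref{lem:origins}~\eqref{or:3}, every $\sigma_+$-free arrow $b$ satisfies
\begin{equation}\label{eq:ell}
\ell_\tau(h(b))=\ell_\tau(t(b))+\deg_{\eta_-}b.
\end{equation}
Hence $\ell_\tau$ is constant on jigsaw pieces. If $\ell_\tau(j)=0$, then a $\sigma_+$-free path from $0$ to $j$ is also $\sigma_-$-free. So the jigsaw piece containing $0$ is the zero set of $\ell_\tau$.

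It follows that $i$ is a source of $Q(\tau)^+$ if and only if $\ell_\tau(i)>0$ and $\ell_\tau(t(b))=0$ for each $0$-cell $b$ of the nonempty complex $K_{\sigma_+}$. By~\eqref{eq:ell}, this holds if and only if $\ell_\tau(i)=1$ and no such $b$ lies in $K_{\sigma_-}$. This is condition~\eqref{mk:2}, which is symmetric in $\sigma_+$ and $\sigma_-$. Hence~\eqref{mk:1} and~\eqref{mk:2} are equivalent.

By Lemma~\ref{lem:arcs}, the complex $K_\tau$ is the union of the connected complexes $K(u_++km)$ for $0\leq k\leq\ell=\ell_\tau(i)$. It is therefore connected when $\ell=0$. Suppose $\ell\geq2$, and apply Lemma~\ref{lem:arcs}~\eqref{arc:3} to the vertices $z$ and $z+m$ of Lemma~\ref{lem:chord}. Any two consecutive points of $P_\tau(\ti)$ are origins of one of these vertices, so $K_\tau$ is again connected. When $\ell=1$ we have $K_\tau=K_{\sigma_+}\cup K_{\sigma_-}$. The remaining claims follow.
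\end{proof}

\section{Marks Around a Lattice Point}\label{sec:local}

We now fix a lattice point $\rho$ and relate the number $n=n(i,\rho)$ of marked segments at $\rho$ to the topology of $K_\rho$. Put $P=P_\rho(\ti)$. If $\tau$ is a marked segment at $\rho$, we call the pair $P_\tau(\ti)=\{u,u'\}$ a \textit{marked edge} of $P$. By Proposition~\ref{prop:marked} and Lemma~\ref{lem:arcs}~\eqref{arc:3}, a marked edge has the following property:
\begin{equation}\label{eq:nomerge}
\text{if } z\leq_\rho\ti \text{ and } z\neq\ti, \text{ then } P_\rho(z) \text{ does not contain both } u \text{ and } u'.
\end{equation}

\subsection{Boundary Lattice Points}

\begin{prop}\label{prop:boundary}
If $\rho\in\partial\Delta$, then $n\leq1$.
\end{prop}
\begin{proof}
Choose a line segment $\tau_0=\{\rho,\eta_0\}$ in $\partial\Delta$, and put $\lambda=\lambda_{\eta_0}$. As in Corollary~\ref{cor:boundaryK}, the side of $\Delta$ containing $\tau_0$ gives a $\tau_0$-free cycle at $0$. Its homology class is a nonzero element of $\ker\lambda$. By lifting the powers of this cycle, we get a periodic bi-infinite $\tau_0$-free path $\omega_v$ through each $0_v$. By Lemma~\ref{lem:origins}~\eqref{or:2}, every vertex $z$ of $\omega_v$ satisfies $\min\lambda(P_\rho(z))=\lambda(v)$. The same cycle shows that $P_{\tau_0}(\ti)$ is infinite. It consists of the lattice points on a half-line, whose endpoint is given by the triangle containing $\tau_0$.

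Let $\{u,u'\}$ be a marked edge. An interior segment at $\rho$ is not parallel to $\tau_0$, so we may assume $\lambda(u)>\lambda(u')$. We claim that $u'\in P_{\tau_0}(\ti)$. Suppose not, and choose $w\in P_{\tau_0}(\ti)$, so that
\[\min\lambda(P)=\lambda(w)<\lambda(u')<\lambda(u).\]
Put $g=w-u$, and let $q$ and $q'$ be the paths from $0_u$ and $0_w$ which define $\gamma(\ti;u,w)$. By (P2), the path $\omega_{u'}$ shares a vertex $z$ with $q+kg$ or $q'+kg$ for some $k\in\Z$. Since $z\leq_\rho\ti+kg$, we have $\lambda(u')\geq\lambda(w)+k\lambda(g)$, which forces $k\geq0$. On the other hand, $P_\rho(z)$ contains $u+kg$ or $u+(k+1)g$, respectively, and $\lambda(u+jg)<\lambda(u')$ for all $j\geq1$. Hence $k=0$ and $z$ lies on $q$. Moreover, $z\neq\ti$ because $\min\lambda(P_\rho(z))=\lambda(u')$.

If $z$ comes at or after $0_{u'}$ on $\omega_{u'}$, then $u,u'\in P_\rho(z)$. If it comes before, then $u,u'\in P_\rho(0_{u'})$. Both cases contradict~\eqref{eq:nomerge}, which proves the claim.

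The point $u'$ is a vertex of the convex hull of $P$, so it is the endpoint of the half-line $P_{\tau_0}(\ti)$. Thus every marked edge is the unique bounded edge at this endpoint. The inner normal of that edge determines the marked segment.
\end{proof}

\subsection{Interior Lattice Points}

Suppose now that $\rho$ is interior, so that $P$ is finite.

\begin{lemma}\label{lem:hollow}
No point of $P$ lies in the interior, taken in the plane, of the convex hull of $P$.
\end{lemma}
\begin{proof}
For $\eta\neq\rho$, the affine function $u\mapsto\deg_\eta p_u$ is nonconstant and is nonnegative on $P$. So it is positive at an interior point $u$. Then $\Sigma(p_u)$ is the full subcomplex on all lattice points other than $\rho$. This is a deformation retract of $\Delta\setminus\{\rho\}$, which contradicts Lemma~\ref{lem:acyclic}.
\end{proof}

If $P$ is not contained in a line, then its points are therefore arranged in a cycle along the boundary of its convex hull. Each marked edge is one step of this cycle.

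\begin{lemma}\label{lem:interval}
Suppose that $P$ is not contained in a line and that $n\geq1$. Let $x\leq_\rho\ti$ with $x\neq\ti$. Then $P'=P_\rho(x)$ consists of consecutive points of the cycle $P$.
\end{lemma}
\begin{proof}
A lattice polygon without interior lattice points either has lattice width one or is twice a unimodular triangle~\cite{Rabinowitz}. The latter has no edge of lattice length one, so it is excluded by $n\geq1$. Hence we may choose affine lattice coordinates in which
\[P=\{(s,0):0\leq s\leq\alpha\}\cup\{(s,1):0\leq s\leq\beta\}\]
for some $\alpha,\beta\geq0$. We call these two sets the bottom and top \textit{rows}. We call $\{(0,0),(0,1)\}$ and $\{(\alpha,0),(\beta,1)\}$ the left and right \textit{lateral edges}. The affine reflection $(s,t)\mapsto(\alpha-s+(\beta-\alpha)t,\,t)$ preserves the rows and exchanges the lateral edges.

By Lemma~\ref{lem:origins}~\eqref{or:1}, the set $P'$ meets each row in an interval. The lemma is clear if $P'$ lies in one row or contains a lateral edge. Suppose instead that $P'$ meets the bottom row in $[s_0,s_0']$ and the top row in $[s_1,s_1']$, where
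\[\max(s_0,s_1)\geq1\qquad\text{and}\qquad\max(\alpha-s_0',\beta-s_1')\geq1.\]
After exchanging the rows if necessary, we may assume that $s_0'-s_0\geq s_1'-s_1$.

The primitive functional $\lambda(s,t)=s-(s_1-s_0)t$ takes the same value at $(s_0,0)$ and $(s_1,1)$. We have
\[\wid_\lambda P'=s_0'-s_0\qquad\text{and}\qquad\wid_\lambda P\geq\max(s_0,s_1)+(s_0'-s_0)+(\alpha-s_0').\]
Lemma~\ref{lem:width} gives $s_0'=\alpha$ and $\max(s_0,s_1)=1$. Applying the reflection, we also get $s_0=0$ and $\max(\alpha-s_0',\beta-s_1')=1$. Therefore $\beta\geq2$ and
\[P'=P\setminus\{(0,1),(\beta,1)\}.\]
The bottom row is not a marked edge by~\eqref{eq:nomerge}, and the top row is too long to be one. So a lateral edge is marked. By the reflection, we may assume it is the left one.

The top row is $P_\tau(\ti)$ for some line segment $\tau$ at $\rho$. Put $m=(1,0)$. Lemma~\ref{lem:chord} gives a vertex $z\neq\ti$ such that $z\leq_\rho\ti$ and $z+m\leq_\rho\ti$, and such that $P_\rho(z)$ contains $(0,1),\dots,(\beta-1,1)$. Consider the three subsets
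\[P',\qquad P_\rho(z),\qquad P_\rho(z+m)=P_\rho(z)+m\]
of $P$. All three contain $(1,1)$. Since the last two lie in $P$, the set $P_\rho(z)$ does not contain $(\beta,1)$, and $P_\rho(z+m)$ contains neither $(0,0)$ nor $(0,1)$. By~\eqref{eq:nomerge} for the left lateral edge, $P_\rho(z)$ does not contain $(0,0)$. Thus $(0,0)$ lies only in the first set, $(0,1)$ only in the second, and $(\beta,1)$ only in the third. This contradicts Lemma~\ref{lem:three}.
\end{proof}

The marked segments at $\rho$ divide the triangles at $\rho$ into $\max(n,1)$ groups of consecutive triangles, which we call \textit{sectors}.

\begin{prop}\label{prop:sectors}
Let $\rho$ be interior. Then $n\leq4$. The components of $K_\rho$ are in bijection with the sectors at $\rho$, in such a way that $K_\sigma$ lies in the component corresponding to the sector of $\sigma$.
\end{prop}
\begin{proof}
For a sector $S$, let $K(S)$ be the union of the $K_\sigma$ for the triangles $\sigma$ of $S$ and the $K_\tau$ for the unmarked segments $\tau$ at $\rho$ in $S$. It is connected by Lemma~\ref{lem:arcs} and Proposition~\ref{prop:marked}. By Lemma~\ref{lem:hollow} and Remark~\ref{remk:normalfan}, every point of $P$ lies in $P_\tau(\ti)$ for some segment $\tau$ at $\rho$. Hence the sets $K(S)$ cover $K_\rho$. It remains to show that they are pairwise disjoint when $n\geq2$.

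If $P$ is contained in a line, then it equals a marked edge $\{u,u'\}$. The two marked segments point in opposite directions, and the two sets $K(S)$ are the disjoint arcs $K(u)$ and $K(u')$.

Otherwise, the convex hull of $P$ has width one, so it has at most four edges and $n\leq4$. Removing the $n$ marked steps from the cycle $P$ leaves $n$ arcs, one for each sector, and $K(S)$ is the union of the $K(u)$ over the arc of $S$. Let $b$ be a $0$-cell of $K_\rho$. The set of $u$ with $b\in K(u)$ is $P_\rho(t(b))$. By Lemma~\ref{lem:interval} it consists of consecutive points, and by~\eqref{eq:nomerge} it contains no marked edge. So it lies in a single arc, and $b$ lies in only one $K(S)$.
\end{proof}

We restate these results in the form needed below. Orient each marked segment $\tau$, and write its boundary as $\sum_{\rho\in\tau}\varepsilon(\tau,\rho)\rho$ with $\varepsilon(\tau,\rho)=\pm1$. Choose $0$-cells $b_\tau^l$ and $b_\tau^r$ in the complexes $K_\sigma$ of the triangles to the left and to the right of $\tau$. Put $g_\tau=b_\tau^l-b_\tau^r$.

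\begin{cor}\label{cor:H0}
The group $\widetilde H_0(K_\tau)$ vanishes unless $\tau$ is a marked segment or an endpoint of one. For a marked segment $\tau$, it has basis $g_\tau$. For an endpoint $\rho$, the group $\widetilde H_0(K_\rho)$ is generated by the classes $g_\tau$ of the marked segments at $\rho$, subject to the single relation $\sum_\tau\varepsilon(\tau,\rho)g_\tau=0$.
\end{cor}
\begin{proof}
For triangles and line segments, use Lemma~\ref{lem:arcs}, Corollary~\ref{cor:boundaryK} and Proposition~\ref{prop:marked}. For boundary lattice points, use Corollary~\ref{cor:boundaryK} and Proposition~\ref{prop:boundary}. For an interior lattice point, Proposition~\ref{prop:sectors} shows that the classes $\varepsilon(\tau,\rho)g_\tau$ are the differences between the components of consecutive sectors, taken in one cyclic direction.
\end{proof}

\section{Trees}\label{sec:trees}

In this section we pass from local to global information. Let $\Lambda_i$ be the full subcomplex of $\Sigma$ on the marked lattice points, and let $\Gamma_i$ be the graph formed by the marked line segments and their endpoints. For a $0$-cell $b$, the subcomplex of $\Sigma$ on which $b$ is free plays the role of a region in the CT-subdivision of~\cite{CCL}.

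\begin{thm}\label{thm:trees}
One of $\Lambda_i$ and $\Gamma_i$ is a tree and the other is empty. Every lattice point of $\Gamma_i$ has valency at most four, and those in $\partial\Delta$ are leaves.
\end{thm}
\begin{proof}
The second sentence follows from Propositions~\ref{prop:boundary} and~\ref{prop:sectors}. For the first, form the double complex whose $(p,q)$ term has as basis the pairs $(\tau,c)$, where $\tau$ is a $p$-simplex of $\Sigma$ and $c$ is a $q$-cell of $K_\tau$. Here $p\geq0$ and $q\geq-1$. The differentials are the boundary maps in $\tau$ and in $c$.

First fix a cell $c$ of $W$, possibly empty. Let $w_c'$ be the nonconstant path which completes $w_c$ to the boundary of a face. The simplices $\tau$ with $c\in K_\tau$ form the complex $\Sigma(w_c')$, which is acyclic by Lemma~\ref{lem:acyclic}. Hence the homology of the total complex is the reduced homology of the circle $W$. It is one-dimensional and lies in degree one.

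Now take homology in $c$ first. This gives a spectral sequence with
\[E^1_{p,q}=\bigoplus_{\dim\tau=p}\widetilde H_q(K_\tau).\]
Each $K_\tau$ is nonempty, and it is acyclic when $\tau$ is a triangle. So $E^1_{p,q}$ vanishes unless $p,q\in\{0,1\}$, and the spectral sequence degenerates at $E^2$.

The group $\widetilde H_1(K_\tau)$ is nonzero exactly when $K_\tau=W$, that is, when $\tau\in\Lambda_i$. So $\Lambda_i$ contains no triangle, and the row $q=1$ is its simplicial chain complex. The row $q=0$ is a map
\[d:\bigoplus_{\tau\text{ marked}}\CC g_\tau\longrightarrow\bigoplus_{\rho\in\Gamma_i}\widetilde H_0(K_\rho).\]
The $\rho$-component of $d(\sum_\tau k_\tau g_\tau)$ is $\sum_{\tau\ni\rho}\varepsilon(\tau,\rho)k_\tau g_\tau$. By Corollary~\ref{cor:H0}, this is zero if and only if the coefficients $k_\tau$ agree for all marked segments at $\rho$. Hence $\dim\ker d$ is the number of components of $\Gamma_i$. Comparing the two computations gives
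\[\operatorname{coker}d=0,\qquad\dim H_0(\Lambda_i)+\dim H_0(\Gamma_i)=1,\qquad H_1(\Lambda_i)=0.\]
So exactly one of the two graphs is nonempty, and it is connected. If it is $\Lambda_i$, then it is a tree. If it is $\Gamma_i$, with $v$ lattice points and $e$ segments, then the target of $d$ has dimension $\sum_{\rho\in\Gamma_i}(n(i,\rho)-1)=2e-v$. Thus $e-(2e-v)=1$, and $\Gamma_i$ is a tree.
\end{proof}

\section{Images of the Vertex Simples}\label{sec:simples}

We are now able to compute $\Psi(S_i)$. For a set $V$ of lattice points, put $D_V=\sum_{\rho\in V}D_\rho$. For a line segment $\tau=\{\rho,\eta\}$, this means $D_\tau=D_\rho+D_\eta$. We write $C_\tau$ for the curve $D_\rho\cap D_\eta$.

\begin{thm}\label{thm:formula}
Let $i\neq0$.
\begin{enumerate}
\item If $\Lambda_i$ is a tree with set of lattice points $V$, then $\Psi(S_i)\cong L_i^{-1}\otimes\OO_{D_V}$.
\item If $\Gamma_i$ is a tree, then
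\[\Psi(S_i)\cong L_i^{-1}\otimes\Bigl[\ \bigoplus_{\tau\textup{ marked}}\OO_{D_\tau}\xrightarrow{\ \partial\ }\bigoplus_{\rho\in\Gamma_i}\OO_{D_\rho}\ \Bigr]\]
in degrees $-1$ and $0$. The component of $\partial$ for $\rho\in\tau$ is $\varepsilon(\tau,\rho)$ times the restriction map, and the other components are zero.
\end{enumerate}
\end{thm}
\begin{proof}
Let $D$ be the sum of all the $D_\rho$. It is the divisor of the boundary of a face, so $\OO(-D)\cong\OO$. For a set $V$ of lattice points, define
\[\mathcal N_V=\OO(D_V-D)/\OO(-D).\]
On a chart $U_\sigma$, this sheaf has as basis the monomials whose type is a nonempty subset of $V$. Applying $\mathbf R\mathcal{H}om(-,\OO(-D))$ to its defining sequence gives $\mathcal N_V^\vee\cong\OO_{D_V}[-1]$. For $V\subseteq V'$, the dual of the inclusion $\mathcal N_V\to\mathcal N_{V'}$ is the restriction map. Recall from Lemma~\ref{lem:graded} that $\Psi(S_i)\cong L_i^{-1}\otimes\mathcal W^\vee$.

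In the first case, Lemma~\ref{lem:graded} and Corollary~\ref{cor:H0} show that $\mathcal W$ has cohomology only in degree one. Multiplication by the fundamental cycle of $W$ maps $\OO(D_V-D)$ to the cocycles of $\mathcal W$ in degree one. On each chart, the class of the image of a monomial of type $\tau$ is zero if $\tau$ is empty, and spans $\widetilde H_1(K_\tau)$ otherwise. Hence $\mathcal W\cong\mathcal N_V[-1]$, and $\mathcal W^\vee\cong\OO_{D_V}$.

In the second case no $K_\tau$ equals $W$, so $\mathcal W$ has cohomology only in degree two. For a marked segment $\tau$, the cells $b_\tau^l$ and $b_\tau^r$ lie in $K_\tau$. So multiplication by $g_\tau$ maps $\OO(D_\tau-D)$ to the cocycles of $\mathcal W$ in degree two. The cohomology vanishes in the degrees of monomials of empty type, so this induces a map $\mathcal N_\tau\to H^2(\mathcal W)$. We claim that the sequence
\begin{equation}\label{eq:ses}
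0\to\bigoplus_{\rho\in\Gamma_i}\mathcal N_\rho\xrightarrow{\ \varepsilon\ }\bigoplus_{\tau\text{ marked}}\mathcal N_\tau\to H^2(\mathcal W)\to0
\end{equation}
is exact, where the first map is given by the inclusions with signs $\varepsilon(\tau,\rho)$. This may be checked on each chart, one monomial at a time. If the type of the monomial is a marked segment $\tau$, then the sequence reads
\[0\to0\to\CC g_\tau\to\widetilde H_0(K_\tau)\to0.\]
If the type is a lattice point $\rho\in\Gamma_i$, then it reads
\[0\to\CC\xrightarrow{\ \varepsilon\ }\bigoplus_{\tau\ni\rho}\CC g_\tau\to\widetilde H_0(K_\rho)\to0.\]
Both are exact by Corollary~\ref{cor:H0}, which also shows that all terms vanish for any other type. Dualizing~\eqref{eq:ses}, we find that $H^2(\mathcal W)^\vee$ is the complex $[\bigoplus\OO_{D_\tau}\to\bigoplus\OO_{D_\rho}]$ with differential $\partial$, placed in degrees one and two. Since $\mathcal W^\vee\cong H^2(\mathcal W)^\vee[2]$, the result follows.
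\end{proof}

We deduce the first conjecture of~\cite{CHT}. The proof uses the theorem of Bocklandt, Craw and Quintero V\'elez that $\Psi(S_i)$ is a shift of a sheaf for $i\neq0$~\cite[Theorem 1.1]{BCQ}.

\begin{cor}\label{cor:support}
Let $i\neq0$. If $i$ marks exactly one line segment $\tau$, then $\Psi(S_i)\cong L_i^{-1}\otimes\OO_{C_\tau}$. The vertex $i$ marks at least two line segments if and only if $\Psi(S_i)\cong\mathcal F[1]$ for a sheaf $\mathcal F$. In this case:
\begin{enumerate}
\item $\mathcal F\cong L_i^{-1}\otimes\ker\partial$;
\item the support of $\mathcal F$ is the union of the divisors $D_\rho$ with $n(i,\rho)\geq2$;
\item $\mathcal F$ has generic rank $n(i,\rho)-1$ along each such divisor.
\end{enumerate}
\end{cor}
\begin{proof}
For a single segment $\tau=\{\rho,\eta\}$, use the exact sequence
\[0\to\OO_{D_\rho+D_\eta}\to\OO_{D_\rho}\oplus\OO_{D_\eta}\to\OO_{C_\tau}\to0.\]
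Thus $\Psi(S_i)$ is a nonzero sheaf in degree zero whenever $i$ marks at most one segment.

In general, $\ker\partial$ is a subsheaf of a sum of structure sheaves of reduced toric divisors, so its support is a union of divisors $D_\rho$ with $\rho\in\Gamma_i$. At the generic point of $D_\rho$, the map $\partial$ is a surjection from a vector space of dimension $n(i,\rho)$ onto a line. So $\ker\partial$ has rank $n(i,\rho)-1$ there. A tree with at least two segments has a lattice point of valency at least two, so in this case $\ker\partial\neq0$. Since $\Psi(S_i)$ is a shift of a sheaf, $\partial$ is then surjective, and the claims follow.
\end{proof}

\begin{example}
Consider the McKay quiver of the scalar group of order three. Then $Y$ is the canonical bundle of $\mathbb P^2$ and $L_j=\OO(j)$ for $j=0,1,2$. The vertex $2$ marks the interior lattice point, and the vertex $1$ marks the three segments at that point. The kernel of $\partial$ is the kernel of $\OO_{\mathbb P^2}(-1)^{\oplus3}\to\OO_{\mathbb P^2}$. Hence $\Psi(S_1)\cong\Omega^1_{\mathbb P^2}(-1)[1]$.
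\end{example}

\begin{example}\label{ex:F0}
The bound on the valency in Theorem~\ref{thm:trees} is sharp. Let $Y$ be the canonical bundle of $\mathbb P^1\times\mathbb P^1$, and take the dimer model whose tautological bundles $L_0,\dots,L_3$ are $\OO$, $\OO(1,1)$, $\OO(2,1)$ and $\OO(1,2)$. The arrows with head $1$ are the four monomial sections of $\OO(1,1)$, and each is nonzero at exactly one torus-fixed point. By Proposition~\ref{prop:marked}, the vertex $1$ marks all four interior segments. Accordingly, $\Psi(S_1)[-1]$ is a bundle of rank three on the zero section. The vertices $2$ and $3$ mark the interior lattice point.
\end{example}

\section{Relations in the Picard Group}\label{sec:relations}

We finish by proving the second conjecture of~\cite{CHT}. The principle that the relations between tautological bundles may be read off from the classes of the objects $\Psi(S_i)$ is due to Craw~\cite{Craw21}, and the use of second Chern classes goes back to~\cite{Reid,Craw05}. We include the short argument. For an interior lattice point $\rho$ and a vertex $j\neq0$, put
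\[r_\rho(j)=\begin{cases}1&\text{if } j\text{ marks }\rho,\\ -\max(n(j,\rho)-1,\,0)&\text{otherwise,}\end{cases}\]
and define the virtual bundle $\mathcal V_\rho=\sum_{j\neq0}r_\rho(j)\bigl([L_j]-[\OO_Y]\bigr)$. A vertex which marks $\rho$ has $n(j,\rho)=0$ by Theorem~\ref{thm:trees}, so the following is a restatement of Theorem~\ref{intro:relations}.

\begin{thm}\label{thm:relations}
The homomorphism $\Z^{Q_0\setminus\{0\}}\to\Pic(Y)$ sending the $j$th basis vector to $L_j$ is surjective. The vectors $r_\rho$, for the interior lattice points $\rho$, form a basis of its kernel. The classes $-c_2(\mathcal V_\rho)$ form the basis of $H^4(Y,\Z)$ which is dual to the classes of the compact divisors $D_\rho$.
\end{thm}
\begin{proof}
Since $T$ is tilting, the $L_j$ generate the Grothendieck group of $Y$. Taking determinants shows that they generate $\Pic(Y)$.

Let $F\subset Y$ be the fiber over the torus-fixed point of $X$. Its two-dimensional components are the $D_\rho$ with $\rho$ interior. For a complex $\mathcal G$ with cohomology supported on $F$, let $\mult_\rho\mathcal G$ be the alternating sum of the lengths of its cohomology sheaves at the generic point of $D_\rho$. By Theorems~\ref{thm:trees} and~\ref{thm:formula}, we have $\mult_\rho\Psi(S_j)=r_\rho(j)$ for $j\neq0$. Define $r_\rho(0)=\mult_\rho\Psi(S_0)$.

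The component of $\Psi^{-1}(\mathcal G)$ at the vertex $j$ is $\mathbf R\Gamma(\mathcal G\otimes L_j)$. The cohomology modules of $\Psi^{-1}(\mathcal G)$ are finite-dimensional and are annihilated by a power of the ideal of the torus-fixed point. Every oriented cycle acts through a central monomial in this ideal, so all sufficiently long paths act by zero. Hence the composition factors of these modules are vertex simples, and
\begin{equation}\label{eq:mult}
\mult_\rho\mathcal G=\sum_{j\in Q_0}r_\rho(j)\,\chi(\mathcal G\otimes L_j).
\end{equation}

Taking $\mathcal G$ to be the structure sheaf of a point gives $\sum_jr_\rho(j)=0$. Taking $\mathcal G=\OO_{C_\tau}$ then shows that $\bigotimes_jL_j^{r_\rho(j)}$ has degree zero on $C_\tau$ for every interior segment $\tau$. Its support function is therefore linear across every interior wall of the fan, so this line bundle is trivial. Thus $r_\rho$ lies in the kernel. Taking $\mathcal G=\OO_{D_\eta}$ for an interior lattice point $\eta$ gives
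\begin{equation}\label{eq:dual}
\chi(\mathcal V_\rho|_{D_\eta})=\delta_{\rho\eta},
\end{equation}
so the $r_\rho$ are linearly independent.

Now let $(s_j)_{j\neq0}$ be any element of the kernel, and consider the additive function
\[\phi(\mathcal G)=\sum_{j\neq0}s_j\bigl(\chi(\mathcal G\otimes L_j)-\chi(\mathcal G)\bigr).\]
By Riemann--Roch for curves, $\phi$ vanishes on sheaves whose support has dimension at most one. Hence $\phi(\mathcal G)=\sum_\rho\phi(\OO_{D_\rho})\mult_\rho\mathcal G$ for all $\mathcal G$ supported on $F$. Since $\chi(\Psi(S_k)\otimes L_j)=\delta_{jk}$, evaluating at $\Psi(S_k)$ for $k\neq0$ gives $s_k=\sum_\rho\phi(\OO_{D_\rho})\,r_\rho(k)$. So the $r_\rho$ span the kernel over $\Z$.

Finally, $\mathcal V_\rho$ has rank zero and trivial determinant. By Riemann--Roch for surfaces, equation~\eqref{eq:dual} says that $-\int_{D_\eta}c_2(\mathcal V_\rho)=\delta_{\rho\eta}$. A one-parameter subgroup contracts $X$ to its fixed point, so the inclusion of $F$ into $Y$ is a homotopy equivalence. Therefore $H^4(Y,\Z)\cong H^4(F,\Z)$ is the lattice dual to the classes of the compact divisors, which completes the proof.
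\end{proof}

In Example~\ref{ex:F0}, the single relation is $L_2\otimes L_3\cong L_1^{\otimes3}$.

\end{document}
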